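# A short proof of the sharp measurement bound for sparse phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu proved that $\min\{2k,2d-1\}$ magnitude measurements are necessary, and generically sufficient, to determine every $k$-sparse vector in $\mathbb R^d$ up to sign. We give a short proof that uses only elementary linear algebra. One bordered minor shows that the magnitudes determine the support, and the pigeonhole principle then determines the vector. We also prove the complex bound $4k-2$ without real algebraic geometry.

## 1. Introduction

Let $1\le k\le d$. A vector is *$k$-sparse* if it has at most $k$ nonzero coordinates. Write $x\sim y$ if $y=cx$ for a scalar $c$ with $|c|=1$. A real or complex $m\times d$ matrix $A$ is *$k$-sparse phase retrievable* if
$$|Ax|=|Ay|\quad\Longrightarrow\quad x\sim y$$
for all $k$-sparse $x,y$ over the same field. Absolute values are taken entrywise.

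A property holds for *generic* $A$ if it holds outside the zero set of a nonzero real polynomial in the entries of $A$ (over $\mathbb C$, in their real and imaginary parts). In particular, it then holds on a dense open set of full measure.

The main theorem of Wang and Xu and its complex companion are as follows [8, Theorems 2.1 and 2.2].

**Theorem 1.** *Let $m_0=\min\{2k,2d-1\}$.*

*(a) If $m\ge m_0$, a generic $A\in\mathbb R^{m\times d}$ is $k$-sparse phase retrievable.*

*(b) If $m<m_0$, no $A\in\mathbb R^{m\times d}$ is $k$-sparse phase retrievable.*

**Theorem 2.** *If $m\ge 4k-2$, a generic $A\in\mathbb C^{m\times d}$ is $k$-sparse phase retrievable.*

### Previous proofs

The case $k=d$ of both theorems is due to Balan, Casazza and Edidin [2]. Conca, Edidin, Hering and Vinzant [5] improved the complex bound in that case to $4d-4$. Akçakaya and Tarokh [1] obtained the sparse bounds $2k$ and $4k-2$ independently of Wang and Xu.

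The substantial part of Theorem 1 is (a). I know of three earlier approaches to it.

1. **Rank computations.** Both [8] and [1] split the rows by sign and the columns by the overlap of the two supports. They then analyse the resulting block matrix in several cases, depending on the block sizes. The hardest case needs a specially constructed example in [8] and Schur complements in [1].
2. **Homomorphic sensing.** Peng and Tsakiris [7] deduce the bound $2k$ from a general theorem on subspace arrangements. Its proof uses filtrations, Grassmannians and flag varieties.
3. **Incidence sets.** One bounds the dimension of the set of bad triples $(A,x,y)$ and projects to $A$. This method comes from [2], is used for Theorem 2 in [8] and [1], and was put in general form by Dym and Gortler [6]. It also works over $\mathbb R$. The count is brief, but it rests on the dimension theory of semialgebraic sets, their fibres and their projections.

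### What is new

The theorems are known, and the contribution is their proof.

- **For Theorem 1(a), we recover the support first.** If $x_p\ne0=y_p$, then column $p$ of $A$ lies in the span of fewer than $m$ vectors that do not depend on that column. One minor rules this out. This observation replaces the whole block-matrix analysis and needs no dimension theory of varieties or semialgebraic sets. It treats $k<d$ and $k=d$ together, and the genericity condition is explicit.
- **For Theorem 2, we parametrize the bad matrices directly.** The numerical count is that of [2, 8]. Keeping the unknown phases as parameters makes each constraint linear in a row of $A$, so we can solve it. Semialgebraic dimension theory is then replaced by a count of monomials.

The pigeonhole step below is the classical one from [2]. The proof of Theorem 1(b) is a condensed form of the constructions in [2, 8]. No result from these papers is assumed.

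## 2. Proof of Theorem 1

### (a) Sufficiency

Let $X$ be an $m\times d$ matrix of indeterminates, and let $D$ range over the $2^m$ diagonal matrices with diagonal entries $\pm1$. Let $\Phi$ be the product of all minors of the matrices $[\,X\ \ DX\,]$ that are not the zero polynomial. Then $\Phi$ is a nonzero polynomial. We show that every $A$ with $\Phi(A)\ne0$ is $k$-sparse phase retrievable.

Let $a_1,\dots,a_d$ be the columns of $A$, and let $x,y$ be $k$-sparse with $|Ax|=|Ay|$. Then $Ax=DAy$ for some $D$.

**Step 1: $x$ and $y$ have the same support.** Otherwise, by symmetry, we may assume $x_p\ne0=y_p$ for some $p$. Then
$$x_p\,a_p=\sum_{j\ne p}y_j\,Da_j-\sum_{j\ne p}x_j\,a_j .$$
The right side has at most $\min\{k,d-1\}+(k-1)=m_0-1$ nonzero terms. So $a_p$ lies in the span of $r<m$ linearly independent vectors, each of the form $a_j$ or $Da_j$ with $j\ne p$. Let $B$ be the $m\times r$ matrix that they form.

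Choose $r$ independent rows of $B$ and one further row $i$. The minor of $[\,B\ \ a_p\,]$ on these $r+1$ rows is zero, since $a_p$ is in the column span of $B$. But the corresponding minor of $[\,X\ \ DX\,]$ is not the zero polynomial: the variable $X_{ip}$ occurs in exactly one position, and its cofactor is nonzero at $A$. (If $r=0$, the cofactor is $1$.) This contradicts $\Phi(A)\neq0$.

**Step 2: $x=\pm y$.** Let $I$ be a set of $k$ indices containing the common support. Since $m\ge 2k-1$, some $k$ diagonal entries of $D$ have the same sign $\varepsilon$. The corresponding $k$ rows of $A$ annihilate $x-\varepsilon y$, which is supported in $I$. The minor of $A$ on these rows and the columns $I$ is nonzero, because $\Phi(A)\ne0$. Hence $x=\varepsilon y$. ∎

### (b) Necessity

Split the rows of $A$ into two blocks $P$ and $Q$, possibly empty. If $u\in\ker P$ and $v\in\ker Q$ are nonzero, then
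$$x=u+v,\qquad y=u-v$$
satisfy $|Ax|=|Ay|$ and $x\ne\pm y$. It suffices to find such $u,v$ with $x$ and $y$ both $k$-sparse.

If $k=d$, then $m\le2d-2$. Give each block at most $d-1$ rows, and take any nonzero $u,v$ in the two kernels.

If $k<d$, restrict to the first $k+1$ coordinates, so that "$k$-sparse" means "has a zero coordinate". Since $m\le 2k-1$, we can give $P$ at most $k$ rows and $Q$ at most $k-1$ rows. Choose a nonzero $u\in\ker P$. The system $Qv=0$ has at least two free variables, say $v_p$ and $v_q$.

- If $u_p\ne0$, take $(v_p,v_q)=(-u_p,u_q)$. Then $v\ne0$ and $x_p=y_q=0$.
- If $u_p=0$, take $(v_p,v_q)=(0,1)$. Then $v\ne0$ and $x_p=y_p=0$. ∎

## 3. Proof of Theorem 2

We use one textbook fact, whose proof we include.

**Lemma.** *If $n>N$, any $n$ real rational functions of $N$ variables satisfy a nonzero real polynomial relation.*

*Proof.* Write the functions as $g_1/g_0,\dots,g_n/g_0$, with polynomials $g_j$ of degree at most $e$. There are $\binom{L+n}{n}$ monomials of degree at most $L$ in these functions. Multiplied by $g_0^L$, they become polynomials of degree at most $eL$, and so lie in a vector space of dimension $\binom{eL+N}{N}$. Since $n>N$, they are linearly dependent for large $L$. ∎

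Suppose that $A=(a_{ij})$ is not $k$-sparse phase retrievable. Then there are $k$-sparse $x\not\sim y$ and unimodular numbers $\omega_1,\dots,\omega_m$ with
$$\sum_{j}a_{ij}(x_j-\omega_i y_j)=0\qquad(1\le i\le m).$$
After exchanging $x$ and $y$ if necessary and scaling both, we may assume that $x_q=1$ for some $q$. After multiplying $y$ by a unimodular constant, we may assume that $\omega_1=1$. Each remaining phase, like every point of the unit circle, can be written as
$$\omega_i=\left(\frac{1+t_i\sqrt{-1}}{1-t_i\sqrt{-1}}\right)^{2},\qquad t_i\in\mathbb R .$$
Since $x\not\sim y$, the vector $x-\omega_i y$ has a nonzero coordinate, say in position $p(i)$. Thus
$$a_{i,p(i)}=-\sum_{j\ne p(i)}a_{ij}\,\frac{x_j-\omega_i y_j}{x_{p(i)}-\omega_i y_{p(i)}}\qquad(1\le i\le m).\tag{1}$$

Fix the discrete data: the indices $q,p(1),\dots,p(m)$ and two $k$-element sets containing the supports of $x$ and $y$. By (1), the $2md$ real coordinates of $A$ are the values of fixed rational functions, at a point where their denominators do not vanish. The variables are the real coordinates of the other entries of $A$, those of the free entries of $x$ and $y$, and the $t_i$. Their number is
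$$2m(d-1)+(2k-2)+2k+(m-1)=2md-(m-4k+3)<2md .$$
By the lemma, $A$ is a zero of a nonzero polynomial that depends only on the discrete data. Only finitely many choices of these data occur. The product of the corresponding polynomials is nonzero and vanishes at every $A$ that is not $k$-sparse phase retrievable. ∎

## 4. Two by-products

**Explicit optimal matrices.** *Any $m_0\times d$ matrix whose entries are square roots of distinct primes is $k$-sparse phase retrievable over $\mathbb R$.*

Each term of a minor of $[\,X\ \ DX\,]$ takes its factors from distinct rows, so the minor is an integer combination of squarefree monomials. The square roots of distinct squarefree positive integers are linearly independent over $\mathbb Q$ (Besicovitch [4]). Hence $\Phi(A)\ne0$.

**The $4d-4$ theorem of [5].** *For $k=d\ge2$, Theorem 2 holds for all $m\ge4d-4$.*

As observed in [3], the conditions $|Ax|=|Ay|$ and $x\not\sim y$ depend only on $H=xx^*-yy^*$. They say that $AHA^*$ has zero diagonal and that $H\ne0$. The matrix $H$ has at most one positive and at most one negative eigenvalue. By the spectral theorem, we may therefore take $x\perp y$ at the start of the proof of Theorem 2.

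The normalizations in that proof preserve orthogonality, so $y_q=-\sum_{j\ne q}\overline{x_j}\,y_j$. This removes two real variables and leaves $2md-(m-4d+5)<2md$.

## Appendix. The null space criteria

Wang and Xu also characterize when $\ell_1$ minimization recovers every $k$-sparse vector [8, Section 3]. These criteria are independent of Theorems 1 and 2. For completeness, we show that each is a change of variables. Successful recovery means:

$(\ast)$ $\|x\|_1<\|y\|_1$ whenever $x$ is $k$-sparse, $|Ax|=|Ay|$ and $x\not\sim y$.

Write $A_S$ for the rows of $A$ indexed by $S$.

**Real case.** *Condition $(\ast)$ holds if and only if $\|u+v\|_1<\|u-v\|_1$ for every $S$ and all nonzero $u\in\ker A_S$, $v\in\ker A_{S^c}$ with $u+v$ $k$-sparse.* (The arXiv statement in [8] prints the restriction $\#S\le k$, but its proof uses all $S$.)

Put $x=u+v$ and $y=u-v$. A set $S$ with $A_Su=0$ and $A_{S^c}v=0$ exists exactly when $|Ax|=|Ay|$. The vectors $u,v$ are both nonzero exactly when $x\ne\pm y$. So the two conditions coincide. ∎

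**Complex case.** *Condition $(\ast)$ is equivalent to the following. Let $S_1,\dots,S_n$, with $n\ge2$, partition the rows, with empty parts allowed. Let $c_1,\dots,c_n$ be distinct unimodular numbers, and let $0\ne\eta_j\in\ker A_{S_j}$. Suppose that $(\eta_1-\eta_j)/(c_1-c_j)$ is the same nonzero $k$-sparse vector $x$ for all $j\ge2$. Then $\|\eta_j-\eta_l\|_1<\|c_l\eta_j-c_j\eta_l\|_1$ for all $j\ne l$.*

The hypothesis says that $\eta_j=c_jx-y$ for a single vector $y$, which then satisfies $|Ax|=|Ay|$. After division by $|c_j-c_l|$, the conclusion says that $\|x\|_1<\|y\|_1$.

Assume $(\ast)$. If $y\sim x$, every $\eta_j$ is a nonzero multiple of $x$. Then $Ax=0$, which contradicts $(\ast)$ for the pair $(x,0)$. Hence $y\not\sim x$, and $(\ast)$ gives the conclusion.

Conversely, take $x,y$ as in $(\ast)$. The case $x=0$ is trivial. Otherwise, group the rows by phase, so that $A_{S_j}y=c_jA_{S_j}x$ with distinct unimodular $c_j$. If there is only one group, add an empty one with a different phase. The criterion applied to the nonzero vectors $\eta_j=c_jx-y$ gives $\|x\|_1<\|y\|_1$. ∎
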